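\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=24mm, bottom=25mm, left=23mm, right=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\ph{\varphi}

\title{Small dense subgraphs without logarithmic loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $s>2$ be real. We prove that every $n$-vertex graph of average degree at least $d\geq s$ has a subgraph of average degree at least $s$ with $O_s\big(nd^{-\frac{s}{s-2}}+\log d\,(\log\log d)^2\big)$ vertices. For all $d\leq n^{1-\frac2s}/\log n$, this removes the polylogarithmic factor from a theorem of Janzer, Sudakov and Tomon and answers a question of Feige and Wagner up to a constant factor. For rational $s$ we also find the order of magnitude whenever $d=\Omega(n^{1-\frac2s})$; at $d=n^{1-\frac2s}$ it is $\log n/\log\log n$. In all other cases our bounds are tight up to a factor $O_s((\log\log n)^2)$.
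\end{abstract}

\section{Introduction}

How small a dense subgraph can one guarantee in a graph of given order and average degree? For $2\leq s\leq d\leq n-1$, let $t(n,d,s)$ be the least $t$ such that each $n$-vertex graph of average degree at least $d$ has a non-empty subgraph with at most $t$ vertices and average degree at least $s$. The case $s=2$ is the girth problem. The general function was introduced by Feige and Wagner \cite{FW}, and it is the extremal counterpart of the densest $k$-subgraph problem. Throughout, $s>2$ is fixed, logarithms are natural, and
$$K=nd^{-\frac{s}{s-2}}.$$

Random graphs show that $t(n,d,s)\geq c_sK$ for all $s\leq d\leq n-1$ \cite[Proposition 1.1]{JST}. Confirming a conjecture of Feige and Wagner, Janzer, Sudakov and Tomon \cite{JST} proved that
\begin{equation}\label{eq:JST}
t(n,d,s)\leq K(\log d)^{O_s(1)}
\end{equation}
for large $d\leq n^{1-2/s}$. Their theorem has since been extended in two directions. Kuang and Wang \cite{KW} proved a version for uniform hypergraphs. Hunter, Janzer, Janzer and Sudakov \cite{HJJS} showed that, for even $s$, minimum degree $d$ forces a subgraph of \emph{minimum} degree at least $s$ with $O_s(\max\{K(\log n)^{180},\log n\})$ vertices. Each of these bounds loses a polylogarithmic factor. Our main result replaces the factor in (\ref{eq:JST}) by an additive term.

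\begin{theorem}\label{thm:main}
For every $s>2$ there is $C=C(s)$ such that, for all $s\leq d\leq n-1$,
$$t(n,d,s)\leq C\left(nd^{-\frac{s}{s-2}}+\log d\,(\log\log d)^2\right).$$
In particular, $t(n,d,s)=\Theta_s\big(nd^{-\frac{s}{s-2}}\big)$ whenever $s\leq d\leq n^{1-\frac2s}/\log n$.
\end{theorem}

The additive term cannot be reduced by more than a power of $\log\log d$. Indeed, set
$$T=K+\frac{\log n}{\log\left(2+\frac{\log n}{K}\right)}.$$
The deletion method gives the following bound, whose analogue for hypergraphs of uniformity at least three is due to Kuang and Wang \cite{KW}.

\begin{proposition}\label{prop:lower}
For $s>2$ and $s\leq d\leq n-1$, we have $t(n,d,s)=\Omega_s(T)$.
\end{proposition}

We show that this is nearly tight for every $d$.

\begin{theorem}\label{thm:all}
For $s>2$ and $s\leq d\leq n-1$, we have $t(n,d,s)=O_s\big(T(\log\log n)^2\big)$. If $K\leq\sqrt{\log n}$, then $t(n,d,s)=O_s\big(T\log (T+2)\big)$.
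\end{theorem}

Theorems \ref{thm:main} and \ref{thm:all} give $t(n,d,s)=O_s(K\log d)$ in the entire range of (\ref{eq:JST}). They also apply when $d\geq n^{1-2/s+\eps}$. There Verstra\"ete conjectured that $t(n,d,s)$ is bounded, which was proved by Jiang and Newman \cite{JN} for integer $s$ and in \cite{JST} for real $s$. For large $n$ the argument in \cite{JST} gives the bound $O_s(\eps^{-2})$, and for even $s$ a theorem of Janzer \cite{J} on blow-ups of cycles gives $O_s(\eps^{-1})$. Theorem \ref{thm:all} yields $O_s(\eps^{-1}\log(2/\eps))$ for all real $s$. For rational $s$ we obtain the exact order of magnitude all the way down to the critical degree $n^{1-2/s}$.

\begin{theorem}\label{thm:rational}
Let $s>2$ be rational and let $K_0>0$. If $s\leq d\leq n-1$ and $K\leq K_0$, then $t(n,d,s)=\Theta_{s,K_0}(T)$. In particular, $t(n,n^{1-\frac2s},s)=\Theta_s(\log n/\log\log n)$.
\end{theorem}

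Thus, for rational $s$, the order of $t(n,d,s)$ remains undetermined only in the window where $K\to\infty$ and $K=o(\log n\,(\log\log n)^2)$. We discuss the remaining cases in Section \ref{sec:remarks}.

\section{Finding a small dense subgraph}

We begin with an outline. Let $\rho=s/2$ and $\lambda=d^{1/(\rho-1)}$. The dense subgraph in \cite{JST} is a union of the balanced trees of Bukh and Conlon \cite{BC}, all with the same leaves. The leaves contribute no edges of their own, so they have to be outnumbered by the other vertices by a factor of about $\log d$. We avoid this loss by attaching our structures to sets that are already almost dense enough.

Suppose that no small set $X$ spans $\rho|X|$ edges. Then $\rho|X|-e(X)$ is a non-negative submodular function on small sets, which we regard as a cost. Given a set $B$, we count the vertices that can be added to $B$, possibly together with other vertices, at extra cost at most $\theta$. The benchmark for this number is $K\lambda^\theta$, which equals $n$ at $\theta=\rho$. If it is exceeded by a factor $e^S$, we say that $B$ has \emph{surplus} $S$.

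The key step raises the surplus from $S$ to $3S/2$ by adding to $B$ a bounded number of cheap sets, each with about $Ke^{-\delta S}$ vertices. The surplus is always $O(\log d)$, so $O(\log\log d)$ such rounds give a contradiction. The sizes $Ke^{-\delta S}$ decrease so fast that their sum is $O(K)$. Finally, the cheap sets are supplied by induction, from the same statement at a slightly lower density.

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $s$ and may change from line to line.

\subsection{Preliminaries}

We first prove the lower bound.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
As $t(n,d,s)\geq\max\{1,c_sK\}$, we may assume that $n$ is large, $K\leq\log n$ and $d\leq (n-1)/4$. Let $\rho=s/2$, $p=4d/(n-1)$ and $y=2+(\log n)/K$. Since $np^\rho\leq 8^\rho K^{1-\rho}$, the expected number of subgraphs of $G(n,p)$ with $v$ vertices and $\lceil\rho v\rceil$ edges is at most
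$$\left(\frac{en}{v}\right)^v(ev)^{\rho v+1}p^{\rho v}\leq\left(\frac{Cv}{K}\right)^{(\rho-1)v}.$$
For $1\leq v\leq c\log n/\log y$ with $c$ small, this is at most $y^{(\rho-1)v}\leq\sqrt n$. Delete one edge from each such subgraph. In expectation at least $2dn-n\geq dn/2$ edges remain, so $t(n,d,s)\geq c\log n/\log y$.
\end{proof}

We use the standard fact that a graph with $v\geq1$ vertices and at least $xv$ edges has a non-empty subgraph of minimum degree at least $x$. The next lemma is a variant of the regularization lemma of Erd\H{o}s and Simonovits \cite{ES}. Put $\alpha=\frac{s}{s-2}$ and $\Delta=24\cdot8^\alpha$.

\begin{lemma}\label{lem:regular}
For every $d_0$, each $n$-vertex graph of average degree at least $d\geq s$ contains either a non-empty subgraph of average degree at least $s$ with $O_{s,d_0}(K)$ vertices, or a non-empty subgraph with $n'$ vertices and all degrees in $[d',\Delta d']$, where $d_0\leq d'\leq d$ and $n'(d')^{-\alpha}\leq4^\alpha K$.
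\end{lemma}

\begin{proof}
Let $a=6\cdot8^\alpha$ and $x_j=d/8^j$. Choose the largest integer $j\geq0$ such that $x_j\geq s$ and some subgraph $H$ with $m\leq Kx_j^\alpha$ vertices has average degree at least $x_j$; note that $j=0$ qualifies. If $x_j\leq\max\{8s,4d_0,a\}$, then the first outcome holds. Otherwise, delete edges so that $mx_j/2\leq e(H)\leq mx_j$. The set $A$ of vertices of degree more than $ax_j$ in $H$ has size at most $2m/a$.

Suppose that $A$ meets at least $mx_j/4$ edges. Adding $\lceil2m/a\rceil$ random vertices of $H$ to $A$ gives a set of at most $6m/a\leq Kx_{j+1}^\alpha$ vertices, which spans at least $mx_j/(2a)$ edges in expectation. Some such set has average degree at least $x_j/6$, contrary to the choice of $j$. Hence $H-A$ has at least $mx_j/4$ edges. It has a subgraph of minimum degree at least $d'=x_j/4$, and this gives the second outcome.
\end{proof}

In a graph with vertex set $V$ and all degrees in $[d,\Delta d]$, call $V'\subset V$ a \emph{core} if each vertex of $V'$ has at least $d/4$ neighbours in $V'$.

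\begin{lemma}\label{lem:core}
For every $Z\subset V$ there is a core $V'\subset V\setminus Z$ with $|V\setminus V'|\leq3\Delta|Z|$.
\end{lemma}

\begin{proof}
Delete $Z$, and then repeatedly delete a vertex with fewer than $d/4$ remaining neighbours. Let $Y$ be the set deleted in the second stage. At most $d|Y|/4$ edges meet $Y$ and avoid $Z$. Summing degrees over $Y$ gives $d|Y|\leq d|Y|/2+\Delta d|Z|$, so $|Y|\leq2\Delta|Z|$.
\end{proof}

\subsection{Closed sets and witnesses}\label{sec:closed}

In Sections \ref{sec:closed}--\ref{sec:rational}, $G$ is an $n$-vertex graph with vertex set $V$ and all degrees in $[d,\Delta d]$, where $d$ is sufficiently large in terms of $s$. We take $\rho\in[\frac s2,\frac s2+1]$ and set
$$\lambda=d^{\frac1{\rho-1}},\qquad L=\log\lambda,\qquad Q=n\lambda^{-\rho}.$$
Thus $n=Q\lambda^\rho$ and $n/d=Q\lambda$, and $Q=K$ if $\rho=s/2$. Our constants do not depend on the choice of $\rho$.

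\begin{definition}
A \emph{pricing} consists of numbers $\eta\in[1/L,1/3]$ and $r\geq4(\rho+1)/\eta$ and a function $\pi:V\to(-\infty,\rho+2\eta]$, such that $\ph(X)=\sum_{v\in X}\pi(v)-e(X)$ satisfies
\begin{equation}\label{eq:pricing}
\ph(X)\geq\eta|X|\qquad\text{for all }X\subset V\text{ with }|X|\leq r.
\end{equation}
\end{definition}

Pricings will arise from the assumption that $G$ has no small dense subgraph. We fix one until the end of Section \ref{sec:amplify} and write $\rho'=\rho+3\eta\leq\rho+1$.

\begin{lemma}\label{lem:pairs}
If $U,Y\subset V$ and $|Y|\leq r/2$, then $U\times Y$ contains at most $4(\rho+1)(|U|+|Y|)$ adjacent pairs.
\end{lemma}

\begin{proof}
Assume $Y\neq\emptyset$ and split $U$ into at most $|U|/|Y|+1$ parts of size at most $|Y|$. By (\ref{eq:pricing}), each part together with $Y$ spans at most $2(\rho+1)|Y|$ edges. Each edge gives at most two pairs.
\end{proof}

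The following notions are adapted from the closures of Shelah and Spencer \cite{SS} and Hrushovski \cite{H}. The function $\ph$ is submodular, that is, $\ph(X\cup Y)+\ph(X\cap Y)\leq\ph(X)+\ph(Y)$. Call $X$ \emph{$D$-cheap} if $|X|\leq r$ and $\ph(X)\leq D$. By (\ref{eq:pricing}), such a set has at most $D/\eta$ vertices. It follows that if each $X_i$ is $D_i$-cheap and $\sum D_i\leq\eta r$, then $\bigcup X_i$ is $(\sum D_i)$-cheap.

A set $B$ is \emph{closed} if it is $(\eta r/2)$-cheap and $\ph(Y)\geq\ph(B)$ for all $Y\supset B$ with $|Y|\leq r$. The empty set is closed, and closed sets have at most $r/2$ vertices. If $X$ is $(\eta r/2)$-cheap, then a minimizer $B$ of $\ph$ among the supersets of $X$ of size at most $r$ is closed and has $\ph(B)\leq\ph(X)$. We call it a \emph{closure} of $X$.

For closed $B$ and $X\subset V\setminus B$, put
$$g_B(X)=\ph(B\cup X)-\ph(B)+\eta|X|=\sum_{v\in X}(\pi(v)+\eta)-e(X)-e(X,B).$$
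Then
\begin{equation}\label{eq:positive}
g_B(X)\geq\eta|X|\qquad\text{whenever }|X|\leq r/2.
\end{equation}
In particular, a vertex outside $B$ has at most $\rho+1$ neighbours in $B$. Also, by submodularity, $g_B(\bigcup X_i)\leq\sum g_B(X_i)$ whenever each $X_i$ has at most $r/2$ vertices.

\begin{definition}
Let $B$ be closed. A \emph{$\theta$-witness} for a vertex $v$ over $B$ is a set $X\subset V\setminus B$ with $v\in B\cup X$, $|X|\leq r/4$ and $g_B(X)\leq\theta$. We write $V_\theta(B)$ for the set of vertices that have a $\theta$-witness over $B$.
\end{definition}

By (\ref{eq:positive}), a $\theta$-witness has at most $\theta/\eta\leq\theta L$ vertices, and $V_\theta(B)=\emptyset$ for $\theta<0$. The empty set is a $0$-witness for each vertex of $B$.

\begin{lemma}\label{lem:witness}
Let $B$ be closed.
\begin{enumerate}
\item[(i)] Let $B'\supset B$ be closed and let $X$ be a $\theta$-witness for $u$ over $B$. Then $X\setminus B'$ is a $\theta$-witness for $u$ over $B'$. If $u\in B'$ or $u$ has a neighbour in $B'\setminus(B\cup X)$, then some subset of $X$ is a $\max\{\theta-1,0\}$-witness for $u$ over $B'$.
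\item[(ii)] Let $\theta\leq1$ and $w\notin B$. Suppose that distinct neighbours $u_1,\dots,u_\mu$ of $w$ have $\theta$-witnesses $X_1,\dots,X_\mu$ over $B$, none containing $w$. Then $\{w\}\cup X_1\cup\dots\cup X_\mu$ is a $(\rho'-\mu(1-\theta))$-witness for $w$ over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have
$$g_{B'}(X\setminus B')=g_B(X)-g_B(X\cap B')-e\big(X\setminus B',\,B'\setminus(B\cup X)\big)$$
and $g_B(X\cap B')\geq0$. This gives the first assertion, and also the second when $u\notin B'$. When $u\in B'$, use the empty set.

For (ii), let $Z_j=\{w\}\cup X_1\cup\dots\cup X_j$. As $w$ has at least $j$ neighbours in $B\cup X_1\cup\dots\cup X_j$, we have $g_B(Z_j)\leq j\theta+\rho'-j\leq\rho'$. It remains to bound the size. If $|Z_{j-1}|\leq r/4$, then $|Z_j|\leq r/2$, and so (\ref{eq:positive}) gives $|Z_j|\leq\rho'/\eta\leq r/4$. Since $|Z_0|=1$, we are done by induction.
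\end{proof}

\subsection{Hair steps and backbone steps}

Fix a core $V'$. A \emph{system of level $\theta\geq0$} is a random pair $(B,U)$ on a finite probability space, where $B$ is closed and $U\subset V'$, together with a $\theta$-witness $X_u$ over $B$ for each $u\in U$. Its \emph{mass} is $\mathbb E|U|$, its \emph{load} is $\max_v\mathbb P(v\in U)$, and its \emph{width} is the largest possible value of $|X_u|$.

We need two operations on systems. They are analogues of the two steps in the caterpillar algorithm of Bhaskara, Charikar, Chlamt\'a\v{c}, Feige and Vijayaraghavan \cite{BCCFV}, whose names we borrow. The first adds a random cheap set to $B$ and keeps the vertices adjacent to it. Let $C_0=32(s+4)\geq64(\rho+1)$.

\begin{lemma}[Hair step]\label{lem:hair}
Suppose that $V'$ is covered by $N$ sets that are $D$-cheap. Let $(B,U)$ be a system of level $\theta\leq\rho+1$, mass $m\geq C_0n/d$ and load $q$, in which always $\ph(B)+D\leq\eta r/2$. Then there is a system $(B',U')$ with $B'\supset B$, $U'\subset U$ and $\ph(B')\leq\ph(B)+D$, which has level $\max\{\theta-1,0\}$, mass at least $cmd/N$, load at most $\Delta qd/N$ and no larger width.
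\end{lemma}

\begin{proof}
Let $P_1,\dots,P_N$ be the cheap sets and partition $V'$ into sets $Y_i\subset P_i$. Note that $|Y_i|\leq r/2$. Fix an outcome $(B,U)$. Call a neighbour $y\in V'$ of $u\in U$ \emph{fresh} if $u\in B$ or $y\notin B\cup X_u$. Each $u\in U$ has at least $d/4-(\rho+1)(L+1)\geq d/8$ fresh neighbours.

Let $U_i$ consist of the vertices of $U$ with a fresh neighbour in $Y_i$, and let $B_i$ be a closure of $B\cup P_i$. Lemma \ref{lem:witness}(i) provides the required witnesses over $B_i$ for the vertices of $U_i$. By Lemma \ref{lem:pairs},
$$\frac{d|U|}{8}\leq4(\rho+1)\Big(n+\sum_i|U_i|\Big).$$
Taking expectations, we get $\mathbb E\sum_i|U_i|\geq 2dm/C_0-n\geq dm/C_0$. Now let $(B',U')=(B_i,U_i)$, where $i$ is uniformly random and independent of $(B,U)$. The mass is as claimed. The bound on the load holds because each vertex has neighbours in at most $\Delta d$ of the sets $Y_i$.
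\end{proof}

The second operation passes to the neighbourhood of $U$. It multiplies the mass by about $d$ unless many vertices have unexpectedly good witnesses.

\begin{lemma}[Backbone step]\label{lem:backbone}
Let $\gamma>0$ and let $d$ be large in terms of $s$ and $\gamma$. Let $(B,U)$ be a system of level $\theta\leq1$, mass $m$ and load $q$. Let $Y\subset V'$ be a fixed set in which each vertex of $U$ always has at least $\gamma d$ neighbours. Let $U'$ be the set of $w\in Y$ having a neighbour $u\in U$ with $w\notin X_u$, and call one such $u$ the \emph{parent} of $w$.

Then $(B,U')$ is a system of level $\theta+\rho'-1$ and load at most $\Delta dq$, whose width is larger by at most one. For every integer $\mu_0\geq4(\rho+1)$, its mass $m'$ satisfies
\begin{equation}\label{eq:backbone}
\mu_0m'\geq\frac{\gamma dm}{2}-\sum_{\mu>\mu_0}\mu\,\mathbb E\big|V'\cap V_{\rho'-\mu(1-\theta)}(B)\big|.
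\end{equation}
\end{lemma}

\begin{proof}
As a witness for $w\in U'$, take $\emptyset$ if $w\in B$, and otherwise take $X_u\cup\{w\}$, where $u$ is the parent of $w$. The bound on the load is a union bound over the neighbours of $w$.

Fix an outcome and count the adjacent pairs $(u,w)\in U\times Y$ with $w\notin X_u$. There are at least $(\gamma d-L)|U|$ of them. By Lemma \ref{lem:pairs}, at most $4(\rho+1)(|U|+|U'\cap B|)$ have $w\in B$. By Lemma \ref{lem:witness}(ii), a vertex $w\notin B$ that is the second entry of exactly $\mu$ pairs lies in $V_{\rho'-\mu(1-\theta)}(B)$. Hence
$$\big(\gamma d-L-4(\rho+1)\big)|U|\leq\mu_0|U'|+\sum_{\mu>\mu_0}\mu\big|V'\cap V_{\rho'-\mu(1-\theta)}(B)\big|,$$
and (\ref{eq:backbone}) follows by taking expectations.
\end{proof}

\subsection{Amplifying the surplus}\label{sec:amplify}

We keep the core $V'$. For $S\geq0$, a closed set $B$ \emph{has surplus $S$} if
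$$|V'\cap V_\theta(B)|\geq e^SQ\lambda^\theta\qquad\text{for some }\theta\geq0.$$
As $n=Q\lambda^\rho$, this forces $\theta\leq\rho$ and $S\leq\rho L$. Put
$$J=\left\lceil\frac4{s-2}+\frac s2+5\right\rceil\qquad\text{and}\qquad\delta=\frac1{100J}.$$
The next lemma increases the surplus by gluing together two independent samples of a system. Repeated doubling at a bounded cost per round also appears in the work of Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} on the Brown--Erd\H{o}s--S\'os problem.

\begin{lemma}\label{lem:amplify}
There is $S_0=S_0(s)$ such that the following holds whenever $S\geq S_0$ and $\eta L\leq\delta S$. Suppose that $V'$ is covered by $N\leq e^{\delta S}\lambda^\rho$ sets that are $D$-cheap. If $B_0$ is closed, has surplus $S$ and satisfies $\ph(B_0)+2JD\leq\eta r/2$, then some closed set $B_1$ with $\ph(B_1)\leq\ph(B_0)+2JD$ has surplus $3S/2$.
\end{lemma}

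\begin{proof}
Suppose not. Then every closed $B$ with $\ph(B)\leq\ph(B_0)+2JD$ satisfies
\begin{equation}\label{eq:nosurplus}
|V'\cap V_\theta(B)|<e^{3S/2}Q\lambda^\theta\qquad\text{for all real }\theta.
\end{equation}
Note also that $e\leq\lambda^\eta\leq e^{\delta S}$.

Start from a deterministic system $(B_0,V'\cap V_\theta(B_0))$ of level $\theta\leq\rho$ and mass at least $e^SQ\lambda^\theta$. Modify it in three phases, using $Y=V'$ and $\gamma=1/4$ in all backbone steps.
\begin{enumerate}
\item While the level is at most $1-\eta$, apply backbone steps.
\item While the level exceeds $1-\eta$, apply hair steps.
\item While the level is at most $1-\eta$, apply backbone steps.
\end{enumerate}
The level stays in $[0,\rho+1]$. The first and third phases each take at most $\frac1{\rho-1}+1$ steps and the second at most $\rho+2$, so there are at most $J$ steps in total. The third phase takes at least one step. Every closed set $B$ that occurs contains $B_0$ and has $\ph(B)\leq\ph(B_0)+JD$.

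We show by induction that all steps can be carried out, and that after $j$ steps the level $\theta$ and mass $m$ satisfy
\begin{equation}\label{eq:invariant}
m\geq e^{(1-4\delta j)S}Q\lambda^\theta.
\end{equation}
Observe that (\ref{eq:invariant}) implies $m\geq Q\lambda^\theta$, and that it implies $m\geq e^{S/2}n/d$ when $\theta>1-\eta$.

In a backbone step we have $\lambda^{1-\theta}\geq e$. Take $\mu_0=\lceil4S\rceil$. By (\ref{eq:nosurplus}), the sum in (\ref{eq:backbone}) is at most
$$e^{3S/2}Q\lambda^{\theta+\rho'-1}\sum_{\mu>\mu_0}\mu e^{1-\mu}\leq e^{3S/2+3\delta S}\,dQ\lambda^\theta\,e^{-3S}\leq\frac{dm}{16}.$$
So the new mass is at least $dm/(80S)\geq e^{-\delta S}dm$. Meanwhile $\lambda^\theta$ is multiplied by $d\lambda^{3\eta}\leq e^{3\delta S}d$, so (\ref{eq:invariant}) is preserved. In a hair step we have $m\geq e^{S/2}n/d\geq C_0n/d$, so Lemma \ref{lem:hair} applies. The new mass is at least $cmd/N\geq e^{-2\delta S}m/\lambda$ and the new level is at most $\theta-1+\eta$. Again (\ref{eq:invariant}) is preserved.

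At the end of the first phase, the ratio of mass to load is at least $e^{S/2}n/d$, since the load is at most $1$. By the above estimates and the load bounds in Lemmas \ref{lem:hair} and \ref{lem:backbone}, each later step divides this ratio by at most $CS$. It therefore remains at least $e^{S/4}n/d$.

Let $(B,U)$ be the system just before the last step, with level $\theta$, mass $m$ and load $q$. Let $(B,U')$ be the final system, with mass $m'$. Then
$$\theta\leq1-\eta<\theta+\rho'-1\qquad\text{and}\qquad m'\geq\frac{dm}{80S}\geq2qn.$$
Take an independent copy $(\tilde B,\tilde U,\tilde U')$ of $(B,U,U')$, with its own witnesses and parents. Let $Z$ be the set of vertices in $U'\cap\tilde U'$ whose parents in the two copies are different. The probability that $w$ lies in $U'\cap\tilde U'$ and has the same parent in both copies is at most $q\,\mathbb P(w\in U')$. By the Cauchy--Schwarz inequality,
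$$\mathbb E|Z|\geq\sum_w\mathbb P(w\in U')^2-qm'\geq\frac{(m')^2}{n}-qm'\geq\frac{(m')^2}{2n}.$$
Fix an outcome with $|Z|\geq(m')^2/(2n)$. We have $|B\cup\tilde B|\leq r$, and $\ph(B\cap\tilde B)\geq\ph(B_0)$ because $B_0$ is closed. Submodularity gives $\ph(B\cup\tilde B)\leq\ph(B_0)+2JD$. Let $B_1$ be a closure of $B\cup\tilde B$, and put
$$\theta^*=\rho'-2(1-\theta)+\eta=\theta+(\theta+\rho'-1)-(1-\eta)>0.$$

We claim that $Z\subset V_{\theta^*}(B_1)$. This is clear for vertices of $B_1$. If $w\in Z\setminus B_1$, then by Lemma \ref{lem:witness}(i) both parents of $w$ have $\theta$-witnesses over $B_1$ that avoid $w$, and Lemma \ref{lem:witness}(ii) applies with $\mu=2$. Finally, (\ref{eq:invariant}) gives
$$|Z|\geq\tfrac12e^{(2-8\delta J)S}Q\lambda^{2(\theta+\rho'-1)-\rho}=\tfrac12e^{(2-8\delta J)S}Q\lambda^{\theta^*+2\eta}\geq e^{3S/2}Q\lambda^{\theta^*},$$
contradicting (\ref{eq:nosurplus}).
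\end{proof}

\subsection{Induction on the density}

We can now prove the lemma behind Theorems \ref{thm:main} and \ref{thm:all}. No pricing is assumed in its statement.

\begin{lemma}\label{lem:main}
There is $S_1=S_1(s)$ such that, whenever $S_1\leq S_*\leq\rho L$, some non-empty $P\subset V$ satisfies $e(P)\geq(\rho-S_*/L)|P|$ and
$$|P|\leq Q+C\,\frac L{S_*}\log\left(2+\frac L{S_*}\right)\left(1+\frac{\log(2+Q)}{S_*}\right).$$
\end{lemma}

\begin{proof}
Let $\ell=\log(2+L/S_*)$, $\kappa=\log(2+Q)$ and $A=400J/\delta^2$. Let $C_1$ and $S_1$ be sufficiently large in terms of $s$, and define the decreasing function
$$r(S)=Qe^{-\delta S/8}+C_1\ell\,\frac LS\left(1+\frac{A\kappa}{S}\right).$$
The lemma follows from the next claim with $S=S_*$ and $W=V$. The set $W$ is included so that the induction hypothesis can be used to cover almost all of $V$ by cheap sets.

\begin{claim}
If $S_*\leq S\leq A\rho L$ and $W\subset V$ has size at least $e^{-S/2}n$, then some $P\subset V$ with $|P|\leq r(S)$ satisfies
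$$e(P)>\left(\rho+\frac{\delta S}{4L}\right)|P|-\frac SL|P\cap W|.$$
\end{claim}

If $S>2\rho L$, then a single vertex of $W$ works, as $r(S)\geq C_1\ell/(A\rho)\geq1$. So let $S\leq2\rho L$ and assume, by downward induction over dyadic intervals, that the claim holds for all parameters in $[2S,A\rho L]$. Suppose that it fails for $S$ and $W$. Set
$$\eta=\frac{\delta S}{4L},\qquad r=r(S),\qquad \pi(v)=\rho+2\eta-\frac SL\mathbf 1_W(v).$$
The failure of the claim is exactly (\ref{eq:pricing}). Also $1/L\leq\eta\leq1/3$ and $\eta r\geq\delta C_1\ell/4\geq4(\rho+1)$, so this is a pricing.

Let $\sigma_i=(3/2)^iS/4$, and let $I$ be the set of integers $i\geq0$ with $\sigma_i\leq\rho L$. Then $|I|\leq C\ell$, with $C$ independent of $C_1$. Call $i\in I$ \emph{early} if $e^{\delta\sigma_i}<Q$ and \emph{late} otherwise. For late $i$ let $D_i=\rho+1$. For early $i$ let
$$k_i=2Qe^{-\delta\sigma_i}\qquad\text{and}\qquad D_i=\frac{A\sigma_i}{L}\big(k_i+r(A\sigma_i)\big).$$

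\medskip\noindent\emph{The total cost.} We first check that
\begin{equation}\label{eq:budget}
2J\sum_{i\in I}D_i\leq\frac{\eta r}{2}=\frac\delta8\left(\frac SLQe^{-\delta S/8}+C_1\ell+C_1\ell\,\frac{A\kappa}{S}\right).
\end{equation}
For early $i$ we have $1\leq\kappa/(\delta\sigma_i)$, and hence
$$D_i\leq\frac{3A\sigma_i}{L}Qe^{-\delta\sigma_i}+C_1\ell\left(1+\frac\kappa{\sigma_i}\right)\leq\frac{3A\sigma_i}{L}Qe^{-\delta\sigma_i}+\frac{2C_1\ell\kappa}{\delta\sigma_i}.$$
Since $S$ is large, $\sum_i\sigma_ie^{-\delta\sigma_i}\leq Se^{-\delta S/4}$. Also $\sum_i1/\sigma_i\leq12/S$. Therefore
$$2J\sum_{i\in I}D_i\leq6JA\,\frac SLQe^{-\delta S/4}+2J(\rho+1)|I|+\frac{48J}{\delta}\,C_1\ell\,\frac\kappa S.$$
These three terms are at most the corresponding terms on the right of (\ref{eq:budget}), by the choice of $S_1$, $C_1$ and $A$ respectively.

\medskip\noindent\emph{The cheap sets.} For each $i\in I$ we find at most $e^{\delta\sigma_i}\lambda^\rho$ sets that are $D_i$-cheap and cover $V\setminus Z_i$, where $|Z_i|\leq e^{-A\sigma_i/2}n$. If $i$ is late, take the $n=Q\lambda^\rho$ singletons.

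Let $i$ be early and put $S'=A\sigma_i\in[2S,A\rho L]$. As long as the set $W'$ of uncovered vertices has size at least $e^{-S'/2}n$, apply the claim to $S'$ and $W'$. The resulting set $P$ has $|P|\leq r(S')\leq r$. As $\delta S'/(4L)\geq2\eta$, it satisfies
$$0\leq\ph(P)\leq(\rho+2\eta)|P|-e(P)<\frac{S'}{L}|P\cap W'|.$$
In particular, $P$ covers a new vertex, so the process ends. Split the sets obtained into consecutive groups, ending a group as soon as it has covered at least $k_i$ new vertices. There are at most $n/k_i+1\leq e^{\delta\sigma_i}\lambda^\rho$ groups. Each covers at most $k_i+r(S')$ new vertices, so the values of $\ph$ in a group sum to at most $D_i$. Since $D_i\leq\eta r$ by (\ref{eq:budget}), the union of each group is $D_i$-cheap.

\medskip\noindent\emph{The contradiction.} We have $|\bigcup_iZ_i|\leq2e^{-S}n$. By Lemma \ref{lem:core}, there is a core $V'$ avoiding all $Z_i$ with $|V\setminus V'|\leq6\Delta e^{-S}n\leq|W|/2$. For $v\in W$, the set $\{v\}$ is a $\theta$-witness over $\emptyset$ with $\theta=\rho'-S/L$, and $\theta\geq0$ by (\ref{eq:positive}). As $Q\lambda^\theta=e^{3\delta S/4-S}n$, we have
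$$|V'\cap V_\theta(\emptyset)|\geq\tfrac12e^{-S/2}n\geq e^{S/4}Q\lambda^\theta.$$
Thus $\emptyset$ has surplus $\sigma_0$. Now apply Lemma \ref{lem:amplify} with $\sigma_i$ and $D_i$ for each $i\in I$ in turn. This is allowed by (\ref{eq:budget}), since $\sigma_i\geq S_0$ and $\eta L=\delta\sigma_0\leq\delta\sigma_i$. We end with a closed set of surplus $\sigma_{|I|}>\rho L$, which is impossible. This proves the claim.
\end{proof}

\subsection{Rational densities}\label{sec:rational}

This section is needed only for Theorem \ref{thm:rational}. Let $\rho=s/2$, so that $Q=K$, and suppose that $\rho-1=h/b$ in lowest terms. A bounded number of steps now leads to a level very close to $1$. At that level, a single further edge almost pays for a vertex and its witness, so no repeated amplification is needed.

\begin{lemma}\label{lem:auxiliary}
For every $\beta>0$ there are $c_1,\Gamma_0>0$, depending on $s$ and $\beta$, such that the following holds for $d$ large in terms of $s$ and $\beta$. Fix a pricing with $\eta\leq1/(6b^2)$. Suppose that a core $V'$ is covered by $N$ sets that are $D$-cheap, where $\Gamma=\lambda^\rho/N\geq\Gamma_0$ and $2hD\leq\eta r/2$. Let $W\subset V'$ with $|W|\geq\beta n$.

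Then there are a closed $2hD$-cheap set $B$ and a non-empty subgraph $H$ of $G-B$ of minimum degree at least $c_1\Gamma$, all of whose edges meet $W$, with the following property. For each subgraph $F$ of $H$ there is a set $Z$ with $V(F)\subset Z\subset V\setminus B$ such that
\begin{equation}\label{eq:auxiliary}
|Z|\leq b\,v(F)\qquad\text{and}\qquad g_B(Z)\leq(1+3b\eta)v(F)-e(F).
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may also depend on $\beta$. For $Y\subset V'$, let $Y^-$ be the set of vertices of $V'$ with at least $d|Y|/(8n)$ neighbours in $Y$. Counting adjacent pairs gives $d|Y|/4\leq\Delta d|Y^-|+d|Y|/8$, so $|Y^-|\geq|Y|/(8\Delta)$.

\begin{claim}
For each $Y\subset V'$ of size $\Omega(n)$, there is a system $(B,U)$ with $U\subset Y$ and $\ph(B)\leq hD$, which has level $1+3b\eta$, width at most $b$, mass $\Theta(\Gamma^hn/d)$ and load $O(\Gamma^h/d)$.
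\end{claim}

To see this, let $Y_b=Y$ and $Y_j=Y_{j+1}^-$ for $1\leq j<b$. Start with the system $(\emptyset,Y_1)$ of level $\rho'$, in which $X_u=\{u\}$. After $j-1$ backbone steps and $i$ hair steps, we will have $U\subset Y_j$, width at most $j$ and level $\tau+3j\eta$, where $\tau=1+j(\rho-1)-i$. If $\tau>1$, apply a hair step. If $\tau<1$, apply a backbone step into $Y_{j+1}$. If $\tau=1$, stop. The number $\tau$ remains a multiple of $1/b$ in $(0,\rho]$, and it is an integer exactly when $b$ divides $j$. So the process stops with $j=b$ and $i=h$.

Before a backbone step the level is at most $1-1/(2b)$. Hence the sum in (\ref{eq:backbone}) vanishes for $\mu_0=\lceil4b(\rho+1)\rceil$, and the step multiplies the mass by $\Omega(d)$. A hair step multiplies it by $\Omega(d/N)=\Omega(\Gamma/\lambda)$. By induction, the mass is $\Omega(\Gamma^iK\lambda^\tau)$ throughout. When $\tau\geq1+1/b$, this exceeds $C_0K\lambda=C_0n/d$, so each hair step is allowed. The final mass is $\Omega(\Gamma^hn/d)$. As $d^b=\lambda^h$, the final load is $O(d^{b-1}(\Gamma/\lambda)^h)=O(\Gamma^h/d)$. This also gives the upper bound on the mass, and proves the claim.

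Apply the claim to $W$, obtaining $(B_1,U_1)$ with mass $m_1$. By the load bound, the set $Y=\{v:\mathbb P(v\in U_1)\geq m_1/(2n)\}$ has size $\Omega(n)$. Apply the claim to $Y^-$, obtaining an independent system $(B_2,U_2)$ with mass $m_2$. The expected number of adjacent pairs in $U_1\times U_2$ is at least
$$m_2\cdot\frac{d|Y|}{8n}\cdot\frac{m_1}{2n}=\Omega\big(\Gamma^h(m_1+m_2)\big).$$
Fix an outcome in which more than $c\Gamma|U|$ edges join $U_1$ to $U_2$, where $U=U_1\cup U_2$. Let $B$ be a closure of $B_1\cup B_2$. By Lemma \ref{lem:witness}(i), each $u\in U$ has a $(1+3b\eta)$-witness $X_u$ over $B$ with $|X_u|\leq b$.

From the edges joining $U_1$ to $U_2$, discard those that meet $B$ or lie inside some $X_u$. By Lemma \ref{lem:pairs}, we discard at most $(8(\rho+1)+b^2)|U|$ edges. If $\Gamma_0$ is large, the remaining edges contain a graph $H$ of minimum degree at least $c_1\Gamma$. All its edges meet $U_1\subset W$.

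Given $F\subset H$, let $Z=\bigcup_{u\in V(F)}X_u$. Define $g'$ by the same formula as $g_B$, but without counting the edges of $H$. Then $g'$ is submodular, $g'\geq g_B$, and $g'(X_u)=g_B(X_u)$ for all $u\in U$. In particular, $g'$ is non-negative on subsets of each $X_u$. Hence
$$g_B(Z)+e(F)\leq g'(Z)\leq\sum_{u\in V(F)}g'(X_u)\leq(1+3b\eta)v(F).\qedhere$$
\end{proof}

\subsection{Completing the proofs}

We return to arbitrary graphs. Theorems \ref{thm:main} and \ref{thm:all} are both special cases of the following bound.

\begin{theorem}\label{thm:tradeoff}
For every $s>2$ there is $C_2=C_2(s)$ such that, for all $s\leq d\leq n-1$ and $S\geq1$,
$$t(n,d,s)\leq C_2Ke^{C_2S}+C_2\,\frac{\log d}{S}\log\left(2+\frac{\log d}{S}\right)\left(1+\frac{\log(2+K)}{S}\right).$$
\end{theorem}

\begin{proof}
By adjusting $C_2$, we may assume that $S\geq S_1$. The bound is increasing in $K$ and $d$, viewed as separate variables. So by Lemma \ref{lem:regular} it suffices to treat graphs $G$ with all degrees in $[d,\Delta d]$ and $d$ large.

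If $S>\frac2s\log d$, then $n=Kd^\alpha\leq Ke^{\alpha sS/2}$, and $G$ itself is small enough. Otherwise, by continuity, there is $\rho\in[\frac s2,\frac s2+1]$ with $(\rho-\frac s2)L=S$, where $L=\frac{\log d}{\rho-1}$. For this $\rho$ we have $S\leq L\leq C\log d$, $\rho-S/L=s/2$ and
$$Q=Kd^{\frac{1}{s/2-1}-\frac1{\rho-1}}=Ke^{2S/(s-2)}.$$
The result follows from Lemma \ref{lem:main} with $S_*=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d<16$, then $t(n,d,s)\leq n=O_s(K)$. Otherwise, Theorem \ref{thm:tradeoff} with $S=1$ gives
$$t(n,d,s)=O_s\big(K+\log d\cdot\log\log d\cdot\log(2+K)\big).$$
The second term is $O(K)$ if $K\geq(\log d)^2$, and it is $O(\log d\,(\log\log d)^2)$ otherwise. For the last assertion, note that $d\leq n^{1-2/s}/\log n$ implies $K\geq(\log n)^\alpha$, where $\alpha>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For $K\geq\log n$, use Theorem \ref{thm:main}. Otherwise let $y=2+(\log n)/K\geq3$, and apply Theorem \ref{thm:tradeoff} with $S=\max\{1,(\log y)/(2C_2)\}$. The first term is $O_s(K\sqrt y)=O_s((\log n)/\sqrt y)=O_s(T)$. Also $(\log d)/S=O_s(T)$, so
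$$t(n,d,s)=O_s\left(T\log(T+2)\left(1+\frac{\log(2+K)}{\log y}\right)\right).$$
As $K\leq T=O(\log n)$, each of the last two factors is $O(\log\log n)$. If $K\leq\sqrt{\log n}$, then $2+K\leq y$, so the last factor is at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, we use the notation of Section \ref{sec:rational} and let constants depend on $s$ and $K_0$. It suffices to find a subgraph of average degree at least $s$ on $O(L/\log(L/K))$ vertices when all degrees lie in $[d,\Delta d]$ and $d$ is large. The general case then follows from Lemma \ref{lem:regular}, with $4^\alpha K_0$ in place of $K_0$, because $L/\log(L/K)$ is increasing in both $K$ and $L$ for $L\geq eK$, and $L=O(\log n)$.

Let $x=L/K$, which is large. Since $n>d$, we have $K>1/\lambda$, and so $\log x\leq2L$. Also $\log n=\log K+\rho L\leq(\rho+1)L$. Let $\beta=1/(6\Delta)$, let $k_0$ be a large integer constant, and put
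$$\zeta=\frac1{40b^2(\rho+2)},\qquad\eta=\frac{\zeta\log x}{L},\qquad D=2h(\rho+1)k_0+6b+1,\qquad r=\frac{4hD}{\eta}.$$
Then $1/L\leq\eta\leq1/(6b^2)$ and $r=O(L/\log x)$. Suppose that no non-empty set of at most $r$ vertices induces average degree at least $s$. Then $\pi\equiv\rho+\eta$ defines a pricing. We apply Lemma \ref{lem:auxiliary} twice: first to build large cheap sets, and then to reach a contradiction.

Let $k=\lfloor1/\eta\rfloor$. We show that for every $W\subset V$ with $|W|\geq\beta n$, some $D$-cheap set contains at least $k$ vertices of $W$. Partition the core $V$ into at most $2n/k_0$ sets of size at most $k_0$. They are $(\rho+1)k_0$-cheap, and give $\Gamma\geq k_0/(2K_0)$. For large $k_0$, Lemma \ref{lem:auxiliary} provides $B$ and $H$, where $H$ has minimum degree more than $16(\rho+1)$.

Every edge of $H$ meets $W$. Hence a component $H'$ of $H$ has at least $k$ vertices in $W$, as otherwise Lemma \ref{lem:pairs} would give $e(H')\leq8(\rho+1)v(H')$. Grow a tree in $H'$ from a vertex of $W$ by repeatedly adding a shortest path to a new vertex of $W$. Each path adds at most two vertices, so we obtain a tree $F$ with $k$ vertices in $W$ and $v(F)\leq2k$. For $Z$ as in (\ref{eq:auxiliary}), we have $|B\cup Z|\leq r/2+2bk\leq r$ and
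$$\ph(B\cup Z)\leq\ph(B)+g_B(Z)\leq2h(\rho+1)k_0+1+6b\eta k\leq D.$$
So $B\cup Z$ is the required cheap set.

Greedily, we can therefore cover all but $\beta n$ vertices by at most $n/k$ sets that are $D$-cheap. By Lemma \ref{lem:core}, they cover a core $V'$ with $|V'|\geq n/2$. Apply Lemma \ref{lem:auxiliary} to this cover, with $W=V'$. This time $\Gamma\geq k/K\geq x/(2\zeta\log x)$, so we obtain new $B$ and $H$, where $H$ has minimum degree at least $\sqrt x+2$.

Let $R=\lfloor2\log n/\log x\rfloor+1\leq2(\rho+2)L/\log x$, and take a breadth-first search tree in $H$. If at most one non-tree edge met the vertices of depth less than $R$, then each of these vertices would have at least $\sqrt x$ children. This would give $x^{R/2}>n$ vertices of depth $R$. So there are two non-tree edges whose ends have depth at most $R$. Together with the tree paths from their ends to the root, they form a graph $F$ with $e(F)=v(F)+1$ and
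$$v(F)\leq5R\leq\frac{10(\rho+2)\zeta}{\eta}=\frac1{4b^2\eta}.$$
The set $Z$ in (\ref{eq:auxiliary}) then satisfies $|Z|\leq r/2$ and $g_B(Z)\leq3b\eta\,v(F)-1<0$. This contradicts (\ref{eq:positive}).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The remaining range}

We have shown that $t(n,d,s)=\Theta(T)$ when $K=\Omega(\log n\,(\log\log n)^2)$, and also when $s$ is rational and $K=O(1)$. We were not able to close the gap of at most $O_s((\log\log n)^2)$ in the other cases.

\begin{problem}
Is $t(n,d,s)=\Theta_s(T)$ for all $s>2$ and $s\leq d\leq n-1$?
\end{problem}

One factor $\log(T+2)$ in our bounds counts the rounds of amplification, and removing it may be difficult. Suppose that the answer is positive with a constant that is uniform for $s\in[3,4]$. Taking $s=4-1/k$ and forming disjoint unions, we would find in every large graph with $\Omega(n^{3/2})$ edges a subgraph with $v=\Theta(k)$ vertices and $2v-O(1)$ edges. Shapira and Tyomkyn \cite{ST} showed that a statement of this kind, for $2$-degenerate subgraphs of prescribed order, would imply the Brown--Erd\H{o}s--S\'os conjecture up to an additive constant.

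\subsection{Triple systems}

Let $t_3(n,d,s)$ be the analogue of $t(n,d,s)$ for $3$-uniform hypergraphs. Addressing a conjecture of Feige \cite{F}, Kuang and Wang \cite{KW} bounded $t_3(n,d,2)$ by $nd^{-2}(\log d)^{O(1)}$ for large $d\leq\sqrt n$. Their reduction to graphs can be combined with our results. If some pair lies in four triples, these triples have average degree $2$. Otherwise, choosing one pair from each triple gives a graph of average degree at least $2d/9$, and $2v$ of its edges on $v$ vertices lift to $2v$ triples on at most $3v$ vertices. Thus $t_3(n,d,2)\leq3\,t(n,2d/9,4)$ for $18\leq d\leq\sqrt n$. It follows that $t_3(n,d,2)=O(nd^{-2}\log d)$ for all $2\leq d\leq\sqrt n$, and that $t_3(n,d,2)=O(nd^{-2})$ for $2\leq d\leq\sqrt n/\log n$.

\end{document}
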